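\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sw}{\mathcal S}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\ft}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent$\bullet$ \textbf{#1}}
\let\Re\relax
\DeclareMathOperator{\Re}{Re}

\begin{document}

\title[Sharp GWP of mKdV in modulation spaces]{Sharp global well-posedness of the modified KdV equation in modulation spaces}
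\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all $s\in\R$ and $1\le p\le\infty$ for which the complex-valued modified KdV equation on the line is well-posed in the closure of the Schwartz class in $M^{2,p}_s(\R)$. Global well-posedness holds exactly when $s>0$, or $s=0$ and $p<\infty$, or $p=2$ and $s>-\frac12$. For all other exponents there is norm inflation at every Schwartz datum. In particular, the equation is ill-posed for every $s<0$ when $p\ne2$, including the scaling-subcritical range. We also prove bounds that are uniform in time for every $s>0$ and every $p$, and we show that the flow on the full, non-separable space $M^{2,\infty}_s(\R)$ depends continuously on the data if and only if $s\ge\frac14$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Modified KdV equation}
This paper concerns the complex-valued modified KdV equation (mKdV):
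\begin{equation}\label{mKdV}
\dt u+\dx^3u=6\mu|u|^2\dx u,\qquad u|_{t=0}=u_0,\qquad (t,x)\in\R\times\R.
\end{equation}
Here $\mu=1$ (defocusing) or $\mu=-1$ (focusing), and all our results hold for both signs. The equation belongs to the same integrable hierarchy as the cubic nonlinear Schr\"odinger equation (NLS):
\begin{equation}\label{NLS}
i\dt\psi+\dx^2\psi=2\mu|\psi|^2\psi .
\end{equation}
For Schwartz data, both equations have global solutions in $C^1(\R;\Sw(\R))$, which we call Schwartz solutions. We write $\Phi(t,u_0)$ for the solution to \eqref{mKdV}. The scaling symmetry
\begin{equation}\label{scaling}
u(t,x)\longmapsto\lambda u(\lambda^3t,\lambda x)
\end{equation}
of \eqref{mKdV} preserves both $\|u_0\|_{\dot H^{-1/2}}$ and $\|\ft u_0\|_{L^\infty}$.

The theory in Sobolev spaces is complete. Kenig, Ponce and Vega \cite{KPV93} proved local well-posedness in $H^s(\R)$ for $s\ge\frac14$, and uniformly continuous dependence fails below this regularity \cite{KPV01,CCT}. Conserved quantities controlling $H^s$-norms down to $s>-\frac12$ were constructed by Koch and Tataru \cite{KT} and by Killip, Vi\c{s}an and Zhang \cite{KVZ}. Finally, Harrop-Griffiths, Killip and Vi\c{s}an proved the following.

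\begin{proposition}[{\cite[Theorem 1.1 and Appendix A]{HKV}}]\label{PROP:HKV}
\textup{(i)} For $\sigma>-\frac12$, the map $\Phi$ extends uniquely to a continuous map $\R\times H^\sigma(\R)\to H^\sigma(\R)$.

\textup{(ii)} For $\sigma\le-\frac12$ and $\eta>0$, there is a Schwartz solution to \eqref{mKdV} with $\|u(0)\|_{H^\sigma}<\eta$ and $\sup_{|t|<\eta}\|u(t)\|_{H^\sigma}>\eta^{-1}$.
\end{proposition}

For rough data, $\Phi$ always denotes the extension in (i).

\subsection{Main results}
For $n\in\Z$, put $I_n=[n-\frac12,n+\frac12)$ and $c_n(f)=\|\ft f\|_{L^2(I_n)}$. The modulation space $M^{2,p}_s=M^{2,p}_s(\R)$ is defined by the norm
\[
\|f\|_{M^{2,p}_s}=\big\|\jb n^sc_n(f)\big\|_{\ell^p_n(\Z)},\qquad \jb n=(1+n^2)^{1/2}.
\]
We drop the subscript when $s=0$. Note that $M^{2,2}_s=H^s$. Let $\M^{2,p}_s$ be the closure of $\Sw$ in $M^{2,p}_s$. It is the whole space when $p<\infty$. When $p=\infty$, it consists of those $f$ with $\jb n^sc_n(f)\to0$; on the whole of $M^{2,\infty}_s$, even the linear flow is not continuous in time. As in \cite{HKV,HKVZ}, we call \eqref{mKdV} \emph{globally well-posed} in $\M^{2,p}_s$ if $\Phi$ extends from Schwartz data to a continuous map $\R\times\M^{2,p}_s\to\M^{2,p}_s$.

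Oh and Wang \cite{OW2} proved global well-posedness for $s\ge\frac14$ and $2\le p<\infty$, using their a priori bounds from \cite{OW1}. They also sketched the cases $p<2$, $s\ge\frac14$ and $p=\infty$, $s>\frac14$. They left open the case $(s,p)=(\frac14,\infty)$, where Chen and Guo \cite{CG} had constructed local real-valued solutions. The best result to date is due to Haque, Killip, Vi\c{s}an and Zhang \cite{HKVZ}. It gives global well-posedness, with bounds uniform in time, for
\begin{equation}\label{oldrange}
1\le p<\infty\qquad\text{and}\qquad0\le s<\tfrac32-\tfrac1p .
\end{equation}
For $p<\infty$, the space $M^{2,p}_s$ embeds into some $H^\sigma$ with $\sigma>-\frac12$ as soon as $s>-\min(\frac12,\frac1p)$. One might therefore expect well-posedness down to this negative exponent. Our main theorem shows that this happens only for $p=2$, and it settles all the remaining cases.

\begin{theorem}\label{THM:1}
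Let $1\le p\le\infty$ and $s\in\R$. Then \eqref{mKdV} is globally well-posed in $\M^{2,p}_s$ if and only if one of the following holds:
\[
\textup{(a)}\ s>0,\qquad\textup{(b)}\ s=0\text{ and }p<\infty,\qquad\textup{(c)}\ -\tfrac12<s<0\text{ and }p=2 .
\]
\end{theorem}

Case (c) is Proposition \ref{PROP:HKV}. The rest of Theorem \ref{THM:1} follows from the next two theorems.

\begin{theorem}\label{THM:2}
Assume \textup{(a)} or \textup{(b)}. Let $s_0=0$ if $p<\infty$, and fix any $0<s_0<\min(s,\frac12)$ if $p=\infty$. There are $C,\theta>0$, depending only on $s,s_0,p$, such that
\begin{equation}\label{bd}
\sup_{t\in\R}\|\Phi(t,u_0)\|_{M^{2,p}_s}\le C\big(1+\|u_0\|_{M^{2,p}_{s_0}}\big)^\theta\|u_0\|_{M^{2,p}_s}
\end{equation}
for all $u_0\in M^{2,p}_s$. Moreover, \eqref{mKdV} is globally well-posed in $\M^{2,p}_s$.
\end{theorem}

Compared with \eqref{oldrange}, this includes $p=\infty$ and removes the upper bound on $s$ in the uniform estimate.

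\begin{theorem}\label{THM:3}
Assume that none of \textup{(a)}, \textup{(b)}, \textup{(c)} holds. For every $\phi\in\Sw$ and $\eta>0$, there are $g\in\Sw$ and $0<t<\eta$ such that
\[
\|g\|_{M^{2,p}_s}<\eta\qquad\text{and}\qquad\|\Phi(t,\phi+g)\|_{M^{2,p}_s}>\eta^{-1}.
\]
If $p\ne2$, then $g$ can be taken real-valued. If $(s,p)=(0,\infty)$, we can also arrange that $\|\ft g\|_{L^\infty}<\eta$.
\end{theorem}

Since $\|f\|_{M^{2,\infty}}\le\|\ft f\|_{L^\infty}$, the last assertion also gives norm inflation in the critical space $\mathcal FL^\infty$. The known failure of well-posedness at the Dirac mass \cite{BPS,KPV01} concerns a datum outside $\M^{2,\infty}_0$.

Our last result treats arbitrary data in the non-separable space $M^{2,\infty}_s$. Together with \eqref{bd}, its first part answers the question left open in \cite{OW2}.

\begin{theorem}\label{THM:4}
\textup{(i)} Let $s\ge\frac14$ and $T>0$. The map $u_0\mapsto\Phi(\cdot,u_0)$ is Lipschitz from bounded subsets of $M^{2,\infty}_s$ to $L^\infty([-T,T];M^{2,\infty}_s)$.

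\textup{(ii)} Let $0<s<\frac14$. There are real-valued data $u_0^m\to u_0$ in $M^{2,\infty}_s$ and times $t_m\to0$ such that
$\liminf_{m\to\infty}\|\Phi(t_m,u_0^m)-\Phi(t_m,u_0)\|_{M^{2,\infty}_s}>0$.
\end{theorem}

The proof of Theorem \ref{THM:2} builds on three known ideas. The spectral parameter is shifted to each integer frequency, as in \cite{OW1}. Differences are taken in its real part, as in \cite{KVZ,Kl1,HKVZ}. Continuity is transferred from $H^\sigma$ by equicontinuity, as in \cite{HKVZ}. We take differences of arbitrarily high order. The point is that they annihilate the low-frequency part of every multilinear term up to high order. We prove this by analytic continuation across the imaginary axis, using an identity for the Riccati equation which also appears in Klaus \cite{Kl2}.

Theorem \ref{THM:3} rests on two mechanisms. For $s<0$, a packet of large mass at a very high frequency $N$ redistributes its mass among the unit intervals near $N$. This hardly changes its $H^s$-norm, but it changes its $M^{2,p}_s$-norm by an arbitrarily large factor when $p\ne2$. For $(s,p)=(0,\infty)$, a fast wave passes over one half of a truncation of $1/x$ and rotates its phase. This destroys the cancellation that keeps the Fourier transform bounded. To justify these pictures, we use the small dispersion limit and the NLS approximation of mKdV from Christ, Colliander and Tao \cite{CCT}, and weakly nonlinear geometric optics as in \cite{CDS,BC}.

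\begin{remark}
Let $p\ne2$ and $-\min(\frac12,\frac1p)<s<0$. Then $\Phi$ is defined on $M^{2,p}_s$, but for generic $u_0\in M^{2,p}_s$ the solution is unbounded in $M^{2,p}_s$ on every interval $[0,T]$. Indeed, the set of $u_0$ with $\sup_{0\le t\le1/m}\|\Phi(t,u_0)\|_{M^{2,p}_s}>m$ is open by Proposition \ref{PROP:HKV} and Fatou's lemma, and it is dense by Theorem \ref{THM:3}. The claim follows from Baire's theorem.
\end{remark}

\begin{remark}
Theorems \ref{THM:1}--\ref{THM:3} also hold for \eqref{NLS}, apart from the assertion that $g$ is real-valued. Indeed, Proposition \ref{PROP:HKV} and Section \ref{SEC:gwp} apply to both equations. In Section \ref{SEC:ill}, the Galilean symmetry replaces Lemma \ref{LEM:transfer}, and the analogue of Lemma \ref{LEM:sum} follows from the same $L^2$ estimate. Norm inflation for \eqref{NLS} in $M^{2,p}_s$ was previously proved by Bhimani and Carles \cite{BC} for $s<-\min(\frac12,\frac1p)$.
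\end{remark}

\section{Preliminaries}

We use the unitary Fourier transform, and $\Pi_n$ is the Fourier projection to $I_n$. Note that $c_n(\bar f)=c_{-n}(f)$. By Bernstein's inequality,
$c_n(fg)\les\sum_{|n-n_1-n_2|\le1}c_{n_1}(f)c_{n_2}(g)$.
Hence, for $1\le q\le\infty$,
\begin{equation}\label{prod}
\|f\|_{L^\infty}\les\|f\|_{M^{2,1}},\qquad
\|fg\|_{M^{2,q}}+\Big|\int fg\,dx\Big|\les\|f\|_{M^{2,1}}\|g\|_{M^{2,q}} .
\end{equation}
By H\"older's inequality, $M^{2,\infty}_s\subset M^{2,q}$ if $sq>1$, and each $M^{2,q}$ with $q<\infty$ embeds into some $H^\sigma$ with $\sigma>-\frac12$. Thus $\Phi$ is defined on all the spaces in Theorem \ref{THM:2}.

We pass from Schwartz data to general data as follows. Given $f\in H^\sigma$, approximate $\ft f$ on each $I_n$, $|n|\le m$, by a smooth function which is supported in the interior of $I_n$ and has no larger $L^2$-norm. This gives $f_m\in\Sw$ with
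\begin{equation}\label{approx}
f_m\to f\ \text{in }H^\sigma,\qquad c_n(f_m)\le c_n(f)\ \text{for all }m,n.
\end{equation}
By Fatou's lemma, any weighted $\ell^p$-norm of $(c_n(f))_n$ is lower semicontinuous on $H^\sigma$.

Next, we recall the classical conservation of the transmission coefficient; see \cite{AKNS,KT}.

\begin{lemma}\label{LEM:a}
For $f\in\Sw$ and $\Re z>0$, let $\Psi$ be the unique solution to
\begin{equation}\label{ZS}
\Psi_1'=\tfrac z2\Psi_1-f\Psi_2,\qquad\Psi_2'=-\tfrac z2\Psi_2-\mu\bar f\Psi_1
\end{equation}
with $e^{zx/2}\Psi(x)\to(0,1)$ as $x\to+\infty$. Set $a(z;f)=\lim_{x\to-\infty}e^{zx/2}\Psi_2(x)$. Then $a(z;u(t))$ is independent of $t$ for every Schwartz solution $u$ to \eqref{mKdV} or \eqref{NLS}.
\end{lemma}

The remaining estimates are used only in Section \ref{SEC:full}. Set
\[
\|u\|_b=\|\jb{\tau-\xi^3}^b\ft u(\tau,\xi)\|_{L^2_{\tau,\xi}},\qquad\|u\|_{X^{s,b}_\infty}=\sup_n\jb n^s\|\Pi_nu\|_b,
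\]
and let $X^{s,b}_\infty([0,T])$ be the restriction space. Let $0\le b'<\frac12<b\le1-b'$ and $0<T\le1$. The linear estimates of \cite{GTV}, applied to each $\Pi_n$, give $\sup_t\|u(t)\|_{M^{2,\infty}_s}\les\|u\|_{X^{s,b}_\infty}$ and
\begin{equation}\label{lin}
\|u\|_{X^{s,b}_\infty([0,T])}\les\|u(0)\|_{M^{2,\infty}_s}+T^{1-b-b'}\|(\dt+\dx^3)u\|_{X^{s,-b'}_\infty([0,T])}.
\end{equation}

\begin{lemma}\label{LEM:bi}
\textup{(i)} $\|\Pi_nu\|_{L^4_{t,x}}\les\jb n^{-1/8}\|\Pi_nu\|_{2/5}$.

\textup{(ii)} Let $b>\frac12$, and let $u_1,u_2$ have nonnegative space-time Fourier transforms. The part of $u_1u_2$ coming from frequencies with $|\xi_1^2-\xi_2^2|\ge\Lambda$ has $L^2_{t,x}$-norm $\les\Lambda^{-1/2}\|u_1\|_b\|u_2\|_b$.
\end{lemma}

For (i), interpolate the Strichartz estimate $\||\dx|^{1/6}u\|_{L^6_{t,x}}\les\|u\|_b$, $b>\frac12$, of \cite{KPV91} with $\|u\|_{L^2_{t,x}}=\|u\|_0$; for $n=0$, use Bernstein's inequality. Part (ii) is Gr\"unrock's bilinear estimate \cite{Gr}; see also \cite[Section 2]{OW2}.

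\section{Proof of Theorem \ref{THM:2}}\label{SEC:gwp}

\subsection{Conserved quantities}
Fix $1\le q<\infty$. For $k\in\Z$, put
\[
A_k(f)=\sum_n\jb{n-k}^{-1}c_n(f).
\]
Let $z=\kappa+ik$ with $\kappa\ge1$, and let $R_z=(z-\dx)^{-1}$. Since $|z-i\xi|\ge\jb{\xi-k}$, we have
\begin{equation}\label{res}
\|R_zf\|_{M^{2,1}}+\|(\bar z+\dx)^{-1}f\|_{M^{2,1}}\les A_k(f)\les\|f\|_{M^{2,q}} .
\end{equation}
For $f\in M^{2,1}$, define
\begin{equation}\label{rec}
\gamma_1=R_zf,\qquad\gamma_j=-\mu\sum_{j_1+j_2=j}R_z(\bar f\gamma_{j_1}\gamma_{j_2}),\qquad\alpha_j(z;f)=\int\bar f\gamma_j\,dx .
\end{equation}
Unwinding the recursion writes $\gamma_j$ as a sum of at most $4^j$ terms (a Catalan number). Each term is built from $j$ copies of $R_zf$ by $j-1$ applications of $(g_1,g_2)\mapsto-\mu R_z(\bar fg_1g_2)$. By \eqref{prod} and \eqref{res}, we get $\|\gamma_j\|_{M^{2,1}}\le C^j\|f\|_{M^{2,q}}^{2j-1}$.

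Likewise, $\alpha_j$ is a sum of at most $4^j$ terms $\Lambda(f,\dots,f)$. Each $\Lambda$ is a real-multilinear form in $2j$ functions, whose frequencies satisfy $\pm\xi_1\pm\dots\pm\xi_{2j}=0$. For $j\ge2$, we move the outermost resolvent onto the first factor:
\[
\int\bar f_1R_z(\bar f_2g_1g_2)\,dx=\int\overline{(\bar z+\dx)^{-1}f_1}\;\bar f_2g_1g_2\,dx .
\]
After relabelling the arguments, \eqref{prod} and \eqref{res} give
\begin{equation}\label{multi}
|\Lambda(f_1,\dots,f_{2j})|\le C^j\prod_{i=1}^{j+1}A_k(f_i)\prod_{i=j+2}^{2j}\|f_i\|_{M^{2,q}},\qquad j\ge2 .
\end{equation}

Now let $f\in\Sw$ be small in $M^{2,q}$. Then $\gamma=\sum_j\gamma_j$ converges in $M^{2,1}$, so $\gamma$ is continuous and vanishes at infinity. It solves the Riccati equation $\gamma'=z\gamma-f+\mu\bar f\gamma^2$. Consequently,
\[
\Psi_2=e^{-zx/2}\exp\Big(\mu\int_x^\infty\bar f\gamma\Big),\qquad\Psi_1=\gamma\Psi_2
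\]
is the solution to \eqref{ZS} in Lemma \ref{LEM:a}. Hence $\sum_j\Re\alpha_j(z;f)=\mu\log|a(z;f)|$.

Given an integer $L\ge2$, define $d_1,\dots,d_L\in\R$ by the partial fraction expansion
\[
\prod_{l=1}^L\frac1{l^2+\xi^2}=\sum_{l=1}^Ld_l\frac l{l^2+\xi^2}.
\]
Expanding both sides at $\xi=\infty$ shows that
\begin{equation}\label{moments}
\sum_{l=1}^Ld_l\,l^m=0\qquad\text{for odd }m\text{ with }1\le m<2L-1 .
\end{equation}
Set
\[
\beta_{k,j}(f)=\sum_{l=1}^Ld_l\Re\alpha_j(l+ik;f),\qquad\beta_k(f)=\sum_{j\ge1}\beta_{k,j}(f).
\]
By Lemma \ref{LEM:a}, each $\beta_k$ is conserved by a Schwartz solution as long as the solution stays small in $M^{2,q}$. By Plancherel's theorem, the quadratic term is
\begin{equation}\label{quad}
\beta_{k,1}(f)=\int\prod_{l=1}^L\frac1{l^2+(\xi-k)^2}\,|\ft f(\xi)|^2\,d\xi .
\end{equation}

\subsection{Estimate on the higher order terms}
Fix an integer $J\ge q(2L-1)$. Let $v_k$ be the projection of $f$ to the frequencies $|\xi|\ge|k|/(8J^2)$, and write
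\[
A_k=A_k(f),\qquad B_k=A_k(v_k),\qquad V_k=\|v_k\|_{M^{2,q}} .
\]

\begin{lemma}\label{LEM:err}
There is $\eps_1\in(0,1]$ such that, if $f\in\Sw$, $0<\eps\le\eps_1$ and $\|f\|_{M^{2,q}}\le\eps$, then
\begin{equation}\label{err}
|\beta_k(f)-\beta_{k,1}(f)|\les\eps^4\jb k^{1-2L}+\eps^{-1}A_k(\eps B_k+A_kV_k)^2
\end{equation}
for all $k\in\Z$. The constants depend only on $q,L,J$.
\end{lemma}

\begin{proof}
By \eqref{multi}, the left-hand side is always $O(\eps^4)$, so we may assume $|k|\ge8L$. Let $f^\flat$ be the projection of $f$ to $|\xi|\le|k|/(4J)$.

\step{Step 1: terms with $j>J$.}
H\"older's inequality gives $A_k(f-v_k)\les\eps\jb k^{-1/q}$, and so $A_k\les B_k+\eps\jb k^{-1/q}$. Using \eqref{multi} and $B_k\le A_k\les\eps$, we obtain
\[
\sum_{j>J}|\beta_{k,j}(f)|\les\eps^JA_k^{J+2}\les\eps A_kB_k^2+\eps^4\jb k^{-J/q}.
\]
This is acceptable by the choice of $J$.

\step{Step 2: the differences $\beta_{k,j}(f)-\beta_{k,j}(f^\flat)$, $2\le j\le J$.}
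By telescoping, $\Lambda(f,\dots,f)-\Lambda(f^\flat,\dots,f^\flat)$ is a sum of $2j$ terms, each having one argument equal to $f-f^\flat$. Split the other arguments at $|\xi|=|k|/(8J^2)$. The term in which they are all below this threshold vanishes, because $(2j-1)/(8J^2)<1/(4J)$.

In every remaining term, all arguments satisfy $|\ft f_i|\le|\ft f|$, and at least two satisfy $|\ft f_i|\le|\ft v_k|$. The first product in \eqref{multi} has at least three factors and the second has at least one. According to the positions of the two distinguished arguments, such a term is bounded by a constant times
\[
\eps A_kB_k^2,\qquad A_k^2B_kV_k,\qquad\text{or}\qquad A_k^3V_k^2 .
\]
All three are acceptable.

\step{Step 3: the terms $\beta_{k,j}(f^\flat)$, $2\le j\le J$.}
When \eqref{rec} is applied to $f^\flat$ with $j\le J$, the resolvent acts only on functions with Fourier support in $|\xi|\le|k|/2$. For such $\xi$, and for $z$ in the disc $D=\{|z-ik|\le|k|/4\}$, we have $|z-i\xi|\ge|k|/4\ges\jb{\xi-k}$. Hence \eqref{rec} defines $\gamma_j\in H^1$ and $\alpha_j(z;f^\flat)$ for all $z\in D$. The function $\alpha_j$ is holomorphic, and $|\alpha_j|\les\eps^{2j}$ on $D$.

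We claim that
\begin{equation}\label{imag}
\Re\alpha_j(z;f^\flat)=0\qquad\text{for }z\in D\cap i\R\text{ and }j\le J .
\end{equation}
For small $\rho>0$, put $\Gamma=\sum_{j\le J}\rho^{2j-1}\gamma_j$. By \eqref{rec},
\[
\Gamma'=z\Gamma-\rho f^\flat+\mu\rho\overline{f^\flat}\,\Gamma^2+O_{L^2}(\rho^{2J+1}).
\]
Multiply by $\bar\Gamma$ and take real parts. Since $\Re z=0$, we get
\[
\tfrac12\dx|\Gamma|^2=-\rho\Re\big(\overline{f^\flat}\,\Gamma\big)\big(1-\mu|\Gamma|^2\big)+O_{L^1}(\rho^{2J+2}).
\]
Divide by $1-\mu|\Gamma|^2$ and integrate. The left-hand side becomes the integral of a derivative and vanishes. Thus $\sum_{j\le J}\rho^{2j}\Re\alpha_j=O(\rho^{2J+2})$ as $\rho\to0$, which proves \eqref{imag}.

Write $\alpha_j(ik+\zeta;f^\flat)=\sum_{m\ge0}a_m\zeta^m$. Cauchy's estimate gives $|a_m|\les\eps^{2j}(4/|k|)^m$, and \eqref{imag} gives $\Re a_m=0$ for even $m$. Using \eqref{moments} and $|k|\ge8L$, we conclude that
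\[
|\beta_{k,j}(f^\flat)|=\Big|\sum_{m\ge2L-1}\Re a_m\sum_{l=1}^Ld_l\,l^m\Big|\les\eps^4|k|^{1-2L}.\qedhere
\]
\end{proof}

\subsection{Weighted bounds}
Let $s,s_0,p$ be as in Theorem \ref{THM:2}. We take $q=p$ if $p<\infty$, and $q=4/s_0$ if $p=\infty$. Fix an integer $L\ge s+3$. Call a sequence $w$ \emph{admissible} if $w_0=1$ and
\begin{equation}\label{adm}
\Big(\frac{\jb m}{\jb n}\Big)^{s_0}\le\frac{w_m}{w_n}\le\Big(\frac{\jb m}{\jb n}\Big)^{s+1}\qquad\text{whenever }|n|\le|m| .
\end{equation}
Write $\|f\|_w=\|w_nc_n(f)\|_{\ell^p}$ and $\|f\|_*=\|f\|_{M^{2,p}_{s_0}}$. Then $\|f\|_{M^{2,q}}\les\|f\|_*\le\|f\|_w$. All constants below are independent of $w$.

\begin{lemma}\label{LEM:equiv}
There is $\eps_2>0$ such that
$\big\|w_k|\beta_k(f)|^{1/2}\big\|_{\ell^p_k}\sim\|f\|_w$
for all admissible $w$ and all $f\in\Sw$ with $\|f\|_*\le\eps_2$.
\end{lemma}

\begin{proof}
From \eqref{quad}, we have $c_k(f)\les\beta_{k,1}^{1/2}\les\sum_n\jb{n-k}^{-L}c_n(f)$. Since $w_k\les\jb{n-k}^{s+1}w_n$, Young's inequality gives $\|w_k\beta_{k,1}^{1/2}\|_{\ell^p}\sim\|f\|_w$.

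Put $X=\|f\|_w$, and apply Lemma \ref{LEM:err} with $\eps=C\|f\|_*$. It suffices to show that
\begin{equation}\label{goal}
\Big\|\eps^2w_k\jb k^{\frac12-L}+\eps^{-\frac12}A_k^{\frac12}\big(\eps w_kB_k+A_kw_kV_k\big)\Big\|_{\ell^p_k}\les\eps X .
\end{equation}
The first term contributes $O(\eps^2)=O(\eps X)$, because $w_k\le\jb k^{s+1}$. For the others, note that $c_n(v_k)=0$ unless $\jb n\ges\jb k$. Hence \eqref{adm} yields
\begin{equation}\label{high}
w_kc_n(v_k)\les\mathbf 1_{\jb n\ges\jb k}\Big(\frac{\jb k}{\jb n}\Big)^{s_0}w_nc_n(f).
\end{equation}

Suppose that $p<\infty$. Convolution with $\jb n^{-1}$ maps $\ell^p$ to $\ell^{3p/2}$. Together with \eqref{high}, this gives
\[
\|A_k\|_{\ell^{3p/2}}\les\eps,\qquad\|w_kB_k\|_{\ell^{3p/2}}\les X,\qquad\|w_kV_k\|_{\ell^\infty}\les X .
\]
Now \eqref{goal} follows from H\"older's inequality with $\frac1{3p}+\frac2{3p}=\frac1p$.

Suppose that $p=\infty$. Then $A_k\les\eps\sum_n\jb{n-k}^{-1}\jb n^{-s_0}\les\eps\jb k^{-s_0/2}$. By \eqref{res} and \eqref{high}, we also have $w_kB_k\les w_kV_k\les X\jb k^{1/q}$. Since $1/q=s_0/4$, we again obtain \eqref{goal}.
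\end{proof}

\subsection{Large data and continuity}
Let $u$ be a Schwartz solution. On any time interval containing $0$ on which $\|u(t)\|_*\le\eps_2$, Lemma \ref{LEM:equiv} and the conservation of $\beta_k$ give
\begin{equation}\label{small}
\|u(t)\|_w\les\|u_0\|_w .
\end{equation}
The weight $\jb n^{s_0}$ is admissible. A continuity argument therefore shows that \eqref{small} holds for all $t\in\R$ and all admissible $w$, provided that $\|u_0\|_*$ is sufficiently small.

For large data, we use \eqref{scaling} with $\lambda=1/m$, where $m$ is an odd positive integer. The function $f^{(m)}(x)=m^{-1}f(x/m)$ satisfies
\[
c_n(f^{(m)})^2=\frac1m\sum_{|n'-mn|<m/2}c_{n'}(f)^2 .
\]
In this sum, $|n|\le|n'|$ and $\jb{n'}\les m\jb n$. It follows that
\[
m^{-s-\frac52}\|f\|_w\les\|f^{(m)}\|_w\le\|f\|_w .
\]
Moreover, $\|f^{(m)}\|_*\les m^{-\delta}\|f\|_*$ for some $\delta>0$. For $p<\infty$, H\"older's inequality gives $\delta=\min(\frac12,\frac1p)$. For $p=\infty$, we get $\delta=s_0$, using $s_0<\frac12$ when $n=0$ and $|n'|\ge m|n|/2$ when $n\ne0$. Choosing $m\sim(1+\|u_0\|_*)^{1/\delta}$ with a large implicit constant, we deduce from \eqref{small} that
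\begin{equation}\label{large}
\sup_{t\in\R}\|\Phi(t,u_0)\|_w\les(1+\|u_0\|_*)^\theta\|u_0\|_w,\qquad\theta=(s+\tfrac52)/\delta .
\end{equation}
By \eqref{approx}, Proposition \ref{PROP:HKV} and Fatou's lemma, this extends to all $u_0$ with $\|u_0\|_w<\infty$. Taking $w_n=\jb n^s$ proves \eqref{bd}.

For $K\ge1$, the weight $w_n=\jb n^s\min(\jb n,K)$ is also admissible. Dividing \eqref{large} by $K$ gives
\[
\sup_{t\in\R}\big\|\jb n^sc_n(\Phi(t,u_0))\big\|_{\ell^p(|n|\ge K)}\les(1+\|u_0\|_*)^\theta\big\|\jb n^s\min(1,\tfrac{\jb n}K)c_n(u_0)\big\|_{\ell^p}.
\]
As $K\to\infty$, the right-hand side tends to $0$ uniformly on compact subsets of $\M^{2,p}_s$. In particular, $\Phi(t,u_0)\in\M^{2,p}_s$ whenever $u_0\in\M^{2,p}_s$.

Finally, let $(t_m,u_0^m)\to(t,u_0)$ in $\R\times\M^{2,p}_s$. By Proposition \ref{PROP:HKV}, $\Pi_n\Phi(t_m,u_0^m)\to\Pi_n\Phi(t,u_0)$ in $L^2$ for each $n$. The tails are uniformly small, so the convergence holds in $M^{2,p}_s$. This completes the proof of Theorem \ref{THM:2}.

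\section{Approximate solutions}\label{SEC:approx}

\subsection{Approximate solutions to mKdV}

\begin{lemma}\label{LEM:stab}
Given $B,T>0$, there is $C\ge1$ with the following property. Let $N\ge1$ and $I=[0,T/N]$. Let $W\in C^1(I;\Sw)$ and $u_0\in\Sw$ satisfy
\[
\|W(t)\|_{L^\infty}+N^{-1}\|\dx W(t)\|_{L^\infty}+N^{-5}\|W(t)\|_{H^5}+\|u_0\|_{L^2}+N^{-5}\|u_0\|_{H^5}\le B
\]
on $I$. Put $F=\dt W+\dx^3W-6\mu|W|^2\dx W$ and $d=\|u_0-W(0)\|_{L^2}+\|F\|_{L^1(I;L^2)}$. If $Cd<N^{-3/4}$, then
\[
\sup_{t\in I}\|\Phi(t,u_0)-W(t)\|_{L^2}\le Cd .
\]
\end{lemma}

\begin{proof}
Let $u=\Phi(\cdot,u_0)$ and $e=u-W$. By \eqref{bd} with $p=2$ and $s=5$, we have $\|e\|_{H^5}\les N^5$. As long as $\|e\|_{L^2}\le N^{-3/4}$, the Gagliardo--Nirenberg inequality gives
\[
\|e\|_{L^\infty}\les\|e\|_{L^2}^{\frac9{10}}\|e\|_{H^5}^{\frac1{10}}\les1,\qquad\|\dx e\|_{L^\infty}\les\|e\|_{L^2}^{\frac7{10}}\|e\|_{H^5}^{\frac3{10}}\les N .
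\]
The error solves $\dt e+\dx^3e=6\mu|u|^2\dx e+6\mu(|u|^2-|W|^2)\dx W-F$. Integrating by parts in the first term on the right, we find
\[
\tfrac d{dt}\|e\|_{L^2}^2\les N\|e\|_{L^2}^2+\|F\|_{L^2}\|e\|_{L^2}.
\]
Gronwall's inequality and a continuity argument finish the proof.
\end{proof}

\begin{lemma}\label{LEM:sum}
Let $u^0,\dots,u^K$ be Schwartz solutions to \eqref{mKdV}, and set $W^R(t,x)=\sum_{j=0}^Ku^j(t,x-jR)$. For every $T>0$,
\[
\lim_{R\to\infty}\sup_{0\le t\le T}\|\Phi(t,W^R(0))-W^R(t)\|_{L^2}=0 .
\]
\end{lemma}

\begin{proof}
The residual $F$ of $W^R$ is a finite sum of products. Each contains two Schwartz factors whose translations differ by at least $R$. Hence $F\to0$ in $L^\infty([0,T];L^2)$, and we apply Lemma \ref{LEM:stab} with $N=1$.
\end{proof}

The next lemma is a form of the NLS approximation in \cite{CCT}.

\begin{lemma}\label{LEM:transfer}
Let $\psi$ be a Schwartz solution to \eqref{NLS}, and let $T>0$. For real $N\gg1$, let $u^N$ be the solution to \eqref{mKdV} with data $2\Re(e^{-iNx}\psi(0))$, and put $t_N=T/(3N)$. Then
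\begin{equation}\label{transfer}
\big\|u^N(t_N)-2\Re\big(e^{-iNx-iN^2T/3}\psi(T,x+NT)\big)\big\|_{L^2}\les_{\psi,T}N^{-1}.
\end{equation}
In particular, for each $n\in\Z$, we have $c_{n-N}(u^N(t_N))\to c_n(\psi(T))$ as $N\to\infty$ through the integers.
\end{lemma}

\begin{proof}
Let $E=e^{-i(Nx+N^3t)}$ and $\varphi(t,x)=\psi(3Nt,x+3N^2t)$, and set
\[
W=2\Re\Big(E\varphi-\frac\mu{4N^2}E^3\varphi^3\Big).
\]
Using \eqref{NLS}, we compute, with errors in $L^2$ uniformly for $0\le t\le t_N$,
\begin{align*}
(\dt+\dx^3)(E\varphi)&=-6i\mu NE|\varphi|^2\varphi+O(1),\\
(\dt+\dx^3)(E^3\varphi^3)&=24iN^3E^3\varphi^3+O(N^2),\\
2\mu\,\dx(W^3)&=2\Re\big(-6i\mu NE|\varphi|^2\varphi-6i\mu NE^3\varphi^3\big)+O(1).
\end{align*}
Since $W$ is real, its residual is $O(1)$ in $L^2$. Lemma \ref{LEM:stab} thus applies with $d\les N^{-1}$ and gives \eqref{transfer}. The last assertion follows because the conjugate wave in \eqref{transfer} has frequency near $+N$.
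\end{proof}

\subsection{Approximate solutions to NLS}
For $0<h\le1$, set $\|f\|_{H^1_h}=\|f\|_{L^2}+\|h\dx f\|_{L^2}$.

\begin{lemma}\label{LEM:semi}
Let $V=V_h\in C^1([\tau_0,\tau_1];\Sw)$ satisfy, uniformly in $\tau$ and $h$,
\[
\|V\|_{L^\infty}+\|h\dx V\|_{L^\infty}\les1,\qquad\big\|i\partial_\tau V+h\dx^2V-2\mu|V|^2V\big\|_{H^1_h}\les h .
\]
Let $\psi_h$ solve \eqref{NLS} with data $h^{-1/2}V(\tau_0)$. Then, for small $h$,
\[
\big\|h^{1/2}\psi_h(h(\tau_1-\tau_0))-V(\tau_1)\big\|_{H^1_h}\les h .
\]
\end{lemma}

\begin{proof}
The function $U(\tau)=h^{1/2}\psi_h(h(\tau-\tau_0))$ solves $i\partial_\tau U+h\dx^2U=2\mu|U|^2U$. Put $e=U-V$. As long as $\|e\|_{L^\infty}\le1$, the product rule gives $\||U|^2U-|V|^2V\|_{H^1_h}\les\|e\|_{H^1_h}$. The linear flow preserves the $H^1_h$-norm, so Gronwall's inequality yields $\|e\|_{H^1_h}\les h$. Then $\|e\|_{L^\infty}\les h^{-1/2}\|e\|_{H^1_h}\les h^{1/2}$, which closes the continuity argument.
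\end{proof}

As a first application, let $\varphi\in\Sw$ and $\varphi_\tau=\varphi e^{-2i\mu\tau|\varphi|^2}$. Let $\psi_h$ solve \eqref{NLS} with data $h^{-1/2}\varphi$. Lemma \ref{LEM:semi} applies to $V(\tau)=\varphi_\tau$, and the error is $O(h^{1/4})$ in $H^{3/4}\subset M^{2,1}$. Hence, for each fixed $\tau>0$,
\begin{equation}\label{zero}
h^{1/2}\psi_h(h\tau)\longrightarrow\varphi_\tau\quad\text{in }M^{2,1}\text{ as }h\to0 .
\end{equation}

\section{On norm inflation}\label{SEC:ill}

In this section, we prove Theorem \ref{THM:3}. We begin with a reduction.

Let $v$ be a Schwartz solution to \eqref{mKdV}, let $t>0$ and $K\in\mathbb N$, and put $g_R=\sum_{j=1}^Kv(0,\cdot-jR)$. By the Riemann--Lebesgue lemma and Lemma \ref{LEM:sum}, for each $n$ we have
\[
c_n(g_R)^2\to Kc_n(v(0))^2,\qquad c_n(\Phi(t,\phi+g_R))^2\to c_n(\Phi(t,\phi))^2+Kc_n(v(t))^2
\]
as $R\to\infty$. Also, $c_n(g_R)\le Kc_n(v(0))$, which decays rapidly in $n$. By dominated convergence and Fatou's lemma,
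\begin{equation}\label{copies}
\begin{split}
\lim_{R\to\infty}\|g_R\|_{M^{2,p}_s}&=\sqrt K\,\|v(0)\|_{M^{2,p}_s},\\
\liminf_{R\to\infty}\|\Phi(t,\phi+g_R)\|_{M^{2,p}_s}&\ge\sqrt K\,\|v(t)\|_{M^{2,p}_s}.
\end{split}
\end{equation}
For $p=2$ and $s\le-\frac12$, Theorem \ref{THM:3} now follows from \eqref{copies} with $K=1$, Proposition \ref{PROP:HKV}(ii), and the symmetry $(t,x)\mapsto(-t,-x)$. Two cases remain.

\subsection{Negative regularity: $s<0$ and $p\ne2$}

\begin{lemma}\label{LEM:ratio}
Let $1\le p\le\infty$, $p\ne2$, and $\Lambda>1$. There are a Schwartz solution $\psi$ to \eqref{NLS} and $0<T<1$ such that $\|\psi(T)\|_{M^{2,p}}>\Lambda\|\psi(0)\|_{M^{2,p}}$.
\end{lemma}

\begin{proof}
Take $\varphi=e^{-x^2/2}$. The second derivative of $|\varphi|^2$ vanishes at only two points. Up to an error which is arbitrarily small in $L^1$, we may replace the amplitude of $\varphi_\tau$ by a function in $C_c^\infty$ supported away from these points. Van der Corput's lemma then shows that
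\[
\|\varphi_\tau\|_{M^{2,\infty}}\le\|\ft{\varphi_\tau}\|_{L^\infty}\longrightarrow0\qquad\text{as }\tau\to\infty .
\]
On the other hand, $\|\varphi_\tau\|_{L^2}$ is constant. We have
\[
\|f\|_{L^2}^2\le\|f\|_{M^{2,p}}^p\|f\|_{M^{2,\infty}}^{2-p}\quad(p<2),\qquad
\|f\|_{M^{2,p}}\le\|f\|_{L^2}^{2/p}\|f\|_{M^{2,\infty}}^{1-2/p}\quad(p>2).
\]
Hence $\|\varphi_\tau\|_{M^{2,p}}$ tends to $\infty$ if $p<2$, and to $0$ if $p>2$.

Fix $\tau$ large, then take $h$ small in \eqref{zero}, and set $T=h\tau$. If $p<2$, take $\psi=\psi_h$. If $p>2$, take the time-reversed solution $\psi(t)=\overline{\psi_h(T-t)}$.
\end{proof}

Choose $\psi$ as in Lemma \ref{LEM:ratio} with $\Lambda>6\eta^{-2}$, and let $u^N$, $N\in\mathbb N$, be as in Lemma \ref{LEM:transfer}. Dominated convergence gives the first of the following inequalities. Lemma \ref{LEM:transfer} and Fatou's lemma give the second:
\begin{align*}
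\limsup_{N\to\infty}N^{-s}\|u^N(0)\|_{M^{2,p}_s}&\le2\|\psi(0)\|_{M^{2,p}},\\
\liminf_{N\to\infty}N^{-s}\|u^N(t_N)\|_{M^{2,p}_s}&\ge\|\psi(T)\|_{M^{2,p}} .
\end{align*}
Since $s<0$, for large $N$ the real-valued solution $v=u^N$ satisfies
\[
t_N<\eta,\qquad0<\|v(0)\|_{M^{2,p}_s}<\eta,\qquad\|v(t_N)\|_{M^{2,p}_s}\ge\tfrac\Lambda3\|v(0)\|_{M^{2,p}_s}.
\]
Choose $K$ with $\frac\eta2\le\sqrt K\|v(0)\|_{M^{2,p}_s}<\eta$. By \eqref{copies}, $g=g_R$ has the required properties for large $R$.

\subsection{The critical case: $s=0$ and $p=\infty$}

\begin{lemma}\label{LEM:crit}
For every $\eta>0$, there are a Schwartz solution $\psi$ to \eqref{NLS} and $0<T<1$ such that $\|\ft\psi(0)\|_{L^\infty}<\eta/2$ and $c_0(\psi(T))>\eta^{-1}$.
\end{lemma}

\begin{proof}
Fix a nonzero $\chi\in C_c^\infty((\frac12,1))$ with $\chi\ge0$. We will choose $\kappa>0$ small, then $Q\in\mathbb N$ large, and finally $h$ small. Put $\delta=2^{-Q}$, $\tau_1=2/\delta$, and
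\[
a_0(x)=\kappa\chi(x/\delta),\qquad b_+(x)=\kappa\sum_{j=0}^{Q-1}2^j\chi(2^jx),\qquad b_0(x)=b_+(x)-b_+(-x).
\]
The supports of $a_0$ and $b_0$ are disjoint, and $b_+$ is supported in $[\delta,1]$.

\step{Step 1: the approximate solution.}
For $1\le\tau\le\tau_1$, define $S=x^2/(4\tau)$ and
\begin{align*}
a(\tau,x)&=\tau^{-1/2}a_0(x/\tau)\exp\big(-2i\mu\,a_0(x/\tau)^2\log\tau\big),\\
b(\tau,x)&=b_0(x)\exp\Big(-4i\mu\int_1^\tau|a(\tau',x)|^2\,d\tau'\Big).
\end{align*}
These satisfy
\[
S_\tau+S_x^2=0,\qquad i(a_\tau+2S_xa_x+S_{xx}a)=2\mu|a|^2a,\qquad ib_\tau=4\mu|a|^2b .
\]
Since $S_x\ne0$ on the support of $a$, the function $r=-\mu a^2\bar b/S_x^2$ is smooth and compactly supported. Set
\[
V=ae^{iS/h}+h^{1/2}b+h^{3/2}re^{2iS/h}.
\]
With errors that are $O(h)$ in $H^1_h$, we have
\begin{align*}
(i\partial_\tau+h\dx^2)V&=i(a_\tau+2S_xa_x+S_{xx}a)e^{iS/h}+h^{1/2}\big(ib_\tau-2S_x^2re^{2iS/h}\big)+O(h),\\
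|V|^2V&=|a|^2ae^{iS/h}+h^{1/2}\big(2|a|^2b+a^2\bar be^{2iS/h}\big)+O(h).
\end{align*}
So Lemma \ref{LEM:semi} applies. Note that $r=0$ at $\tau=1$. With $T=h(\tau_1-1)$, we obtain a Schwartz solution $\psi$ to \eqref{NLS} such that
\begin{equation}\label{WKB}
\begin{split}
\psi(0)&=h^{-1/2}a_0e^{ix^2/(4h)}+b_0,\\
\psi(T)&=h^{-1/2}a(\tau_1)e^{iS(\tau_1)/h}+b(\tau_1)+O_{L^2}(h^{1/2}).
\end{split}
\end{equation}
The last implicit constant depends on $\kappa$ and $Q$.

\step{Step 2: the initial data.}
The Fourier transform of $h^{-1/2}e^{ix^2/(4h)}$ has constant modulus $\sqrt2$. Hence the Fourier transform of the first term of $\psi(0)$ is bounded by $C\|\ft a_0\|_{L^1}=C\kappa\|\ft\chi\|_{L^1}$.

Next, $\ft b_0(\xi)=\kappa\sum_j\omega(2^{-j}\xi)$, where $\omega(\xi)=\ft\chi(\xi)-\ft\chi(-\xi)$ satisfies $|\omega(\xi)|\les\min(|\xi|,|\xi|^{-1})$. Thus
\[
\|\ft b_0\|_{L^\infty}+\|\ft\psi(0)\|_{L^\infty}\le C\kappa,
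\]
with $C$ independent of $Q$ and $h$. Fix $\kappa$ so small that $C\kappa<\eta/2$ and
\[
\vartheta:=4\kappa^2\int\chi(y)^2\,\frac{dy}y\in(0,\pi).
\]

\step{Step 3: the solution at time $T$.}
For $x<0$, we have $a=0$. For $\delta\le x\le1$, the interval $[x/\tau_1,x]$ contains the support of $a_0$, so
\[
4\int_1^{\tau_1}|a(\tau,x)|^2\,d\tau=4\int_{x/\tau_1}^xa_0(y)^2\,\frac{dy}y=\vartheta .
\]
Therefore $b(\tau_1)=b_0+(e^{-i\mu\vartheta}-1)b_+$. For $|\xi|\le\frac12$, we have
\[
\Re\ft b_+(\xi)=\kappa\sum_{j=0}^{Q-1}\Re\ft\chi(2^{-j}\xi)\ges\kappa Q .
\]
We can thus fix $Q$ so that $c_0(b(\tau_1))>2\eta^{-1}$.

Finally, $S_x\ne0$ on the support of $a(\tau_1)$. One integration by parts shows that the Fourier transform of the first term of $\psi(T)$ in \eqref{WKB} is $O(h^{1/2})$ on $I_0$. Taking $h$ small completes the proof.
\end{proof}

Apply Lemma \ref{LEM:transfer} to this solution $\psi$. For large $N\in\mathbb N$, the real-valued solution $v=u^N$ satisfies
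\[
t_N<\eta,\qquad\|\ft v(0)\|_{L^\infty}<\eta,\qquad c_{-N}(v(t_N))>\eta^{-1}.
\]
Now \eqref{copies} with $K=1$ completes the proof of Theorem \ref{THM:3}, and hence of Theorem \ref{THM:1}.

\section{On the full space $M^{2,\infty}_s(\R)$}\label{SEC:full}

\subsection{Lipschitz dependence for $s\ge\frac14$}
The following estimate is the case $p=\infty$ of the trilinear estimate that Oh and Wang \cite{OW2} proved for $2\le p<\infty$. Chen and Guo \cite{CG} proved a version in $U^2$-type spaces for the real-valued equation with $s=\frac14$.

\begin{proposition}\label{PROP:tri}
Let $s\ge\frac14$, $\eps=10^{-3}$, $b=\frac12+\eps$ and $b'=\frac12-2\eps$. Then
\[
\|u_1\bar u_2\dx u_3\|_{X^{s,-b'}_\infty}\les\prod_{j=1}^3\|u_j\|_{X^{s,b}_\infty}.
\]
\end{proposition}

\begin{proof}
The norms are invariant under conjugation and depend only on the moduli of the space-time Fourier transforms. We may therefore drop the conjugate and assume that all Fourier transforms are nonnegative. Since $\jb{\xi_1+\xi_2+\xi_3}\les\prod_j\jb{\xi_j}$, we may take $s=\frac14$. We normalize so that $\|\Pi_mu_j\|_b\le\jb m^{-1/4}$.

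Fix $n\in\Z$ and put $N=\jb n$. By duality, it suffices to bound $N^{1/4}|\iint u_1u_2\,\dx u_3\,v\,dx\,dt|$ when $v=\Pi_nv$ and $\|v\|_{b'}=1$. We denote the frequency of $v$ by $\xi$, so that $\xi_1+\xi_2+\xi_3+\xi=0$.

Decompose each $u_j$ dyadically, according to $L_j\le\jb{n_j+n}<2L_j$ for its blocks $\Pi_{n_j}u_j$. We keep the notation $u_j$ for the pieces. Let $H=\max_jL_j$. Since $\sum_j(\xi_j+\xi)=2\xi$, we have $N\les H$ and $|\xi_j|\les H$. We bound the derivative by $CH$, and may then assume that $L_1\le L_2\le L_3=H$. The same identity gives $L_2+N\sim H$. Summing over blocks, we have
\begin{equation}\label{blocks}
\|u_j\|_b^2\le\sum_{\jb{m+n}\sim L_j}\jb m^{-1/2}\les L_j(L_j+N)^{-1/2}.
\end{equation}

\step{Case 1: $L_2\les1$.}
Then $n_1,n_2=-n+O(1)$ and $n_3=n+O(1)$, so only $O(1)$ blocks are involved. Four applications of Lemma \ref{LEM:bi}(i) give the bound $N^{5/4}N^{-3/4}N^{-1/2}=1$.

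\smallskip
From now on, $L_2\gg1$. We show that each triple $(L_1,L_2,L_3)$ contributes $O(H^{-1/40})$, which is summable. The part of $v$ with $\jb{\tau-\xi^3}\ge H^{10}$ has $L^2_{t,x}$-norm at most $H^{-4}$. It therefore contributes
\[
\les H^{\frac54-4}\|u_1\|_{L^2_{t,x}}\|u_2\|_{L^\infty_{t,x}}\|u_3\|_{L^\infty_{t,x}}\les H^{-1}.
\]
For the rest of $v$, we have $\|v\|_b\le H^{30\eps}$.

\step{Case 2: $L_1\le H^{1/4}$.}
We have $|\xi_2+\xi|=|\xi_1+\xi_3|\sim L_2$. The quantities $\xi-\xi_2$ and $\xi_1-\xi_3$ are the sum and the difference of $\xi_1+\xi$ and $\xi_3+\xi$, so both have size $\sim H$. Apply Lemma \ref{LEM:bi}(ii) blockwise to $u_1u_3$ and to $u_2v$. Since $N\les L_1\jb{n_1}$ and $\jb{n_2}\les L_1\jb{n_3}$, the contribution is
\[
\les\frac{H^{30\eps}N^{\frac14}H}{L_2H}\sum_{n_1+n_2+n_3+n=O(1)}\prod_{j=1}^3\jb{n_j}^{-\frac14}
\les\frac{H^{30\eps}L_1^{\frac32}}{L_2}\sum_{\jb{n_2+n}\sim L_2}\jb{n_2}^{-\frac12}\les H^{-\frac18+30\eps}.
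\]

\step{Case 3: $L_1>H^{1/4}$.}
We have $\xi_1^3+\xi_2^3+\xi_3^3+\xi^3=3\prod_j(\xi_j+\xi)$. Hence one of the four functions has modulation $\ges L_1L_2L_3$. Let $i$ be its index, with $i=1$ if that function is $v$. Let $j,k$ be the other two indices, ordered so that $L_j\le L_k$. Then $\max(L_i,L_k)=H$ and $L_k+N\sim H$.

Let $P$ be the projection to spatial frequencies of size $\sim L_i$. We put $P(u_ju_k)$ in $L^2_{t,x}$. We put $(u_i,v)$ in $L^2_{t,x}\times L^\infty_{t,x}$, or in $L^\infty_tL^2_x\times L^2_tL^\infty_x$ if $v$ has the large modulation. Using Bernstein's inequality for $v$, we bound the contribution by
\begin{equation}\label{case3}
H^{30\eps}N^{\frac14}H(L_1L_2L_3)^{-\frac12}\|u_i\|_b\|P(u_ju_k)\|_{L^2_{t,x}}.
\end{equation}

Suppose first that $L_j\ll L_k$. Then $|\xi_j^2-\xi_k^2|\sim L_iL_k$. By Lemma \ref{LEM:bi}(ii) and \eqref{blocks},
\[
\eqref{case3}\les H^{30\eps}H^{\frac12}(L_iL_k)^{-\frac12}\le H^{-\frac18+30\eps}.
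\]

Now suppose that $L_j\sim L_k$. Put $a_j(m)=\|\Pi_mu_j\|_b$, and define $a_k$ likewise. We claim that
\begin{equation}\label{l4}
\|P(u_ju_k)\|_{L^2_{t,x}}\les L_i^{-\frac14}\log H\,\|a_j\|_{\ell^4}\|a_k\|_{\ell^4}\les H^\eps L_i^{-\frac14}(L_k/H)^{\frac12}.
\end{equation}
The second inequality follows from $a_j(m),a_k(m)\le\jb m^{-1/4}$ and $L_k+N\sim H$.

For the first, split according to $\jb{\xi_j-\xi_k}\sim D$, where $D\les H$ is dyadic. Partition the frequencies of $u_j$ into intervals $I$ of length $D$. Then $\xi_k$ lies in a fixed enlargement $I^*$ of $I$, and the corresponding products have boundedly overlapping spatial frequency supports. If $D\gg1$, Lemma \ref{LEM:bi}(ii) and H\"older's inequality bound each product by
\[
C(L_iD)^{-\frac12}D^{\frac12}\|a_j\|_{\ell^4(I)}\|a_k\|_{\ell^4(I^*)}.
\]
If $D\les1$, then $|\xi_j|\sim|\xi_k|\sim L_i$, and Lemma \ref{LEM:bi}(i) gives the bound $CL_i^{-1/4}\|a_j\|_{\ell^4(I)}\|a_k\|_{\ell^4(I^*)}$. Square-summing over $I$ and summing over $D$ proves \eqref{l4}.

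Finally, $\xi_i=\xi-(\xi_j+\xi)-(\xi_k+\xi)=n+O(L_k)$, and we may discard all other blocks of $u_i$. As in \eqref{blocks}, this gives $\|u_i\|_b\les\min(L_i,L_k)^{1/2}N^{-1/4}$. Together with \eqref{l4}, we obtain
\[
\eqref{case3}\les H^{31\eps}L_i^{-\frac14}\le H^{-\frac1{16}+31\eps}\le H^{-\frac1{40}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:4}\textup{(i)}]
By \eqref{lin} and Proposition \ref{PROP:tri}, the contraction argument in $X^{s,b}_\infty([0,T_0])$ applies with $T_0$ depending only on the $M^{2,\infty}_s$-norm of the data. It gives Lipschitz dependence on the data. The same estimates on shorter intervals give uniqueness in this class, so for Schwartz data the fixed point is the Schwartz solution. By \eqref{bd}, we can iterate with a fixed time step, in both time directions. Thus
\[
\sup_{|t|\le T}\|\Phi(t,u_0+g)-\Phi(t,u_0)\|_{M^{2,\infty}_s}\le C(R,T)\|g\|_{M^{2,\infty}_s}
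\]
for all $u_0,g\in\Sw$ of norm at most $R$. For general $u_0$ and $g$, approximate each of them as in \eqref{approx}, and use Proposition \ref{PROP:HKV} and Fatou's lemma.
\end{proof}

\subsection{Failure of continuity for $0<s<\frac14$}

\begin{lemma}\label{LEM:pair}
Let $0<s<\frac14$. There is $c_*>0$ with the following property. For every small $\delta>0$ and every sufficiently large $N\in\mathbb N$, there are real-valued Schwartz solutions $v,\wt v$ to \eqref{mKdV} and $0<t_*<\delta$ such that
\begin{itemize}
\item[\textup{(i)}] $\ft v(0)$ is supported in $I_{-N}\cup I_N$, with $c_{\pm N}(v(0))=N^{-s}$,
\item[\textup{(ii)}] $\wt v(0)=(1+\delta)v(0)$,
\item[\textup{(iii)}] $N^sc_{-N}(v(t_*)-\wt v(t_*))\ge c_*$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $\varphi$ with $\ft\varphi\in C_c^\infty$ and $\|\varphi\|_{L^2}=1$. Put $\wt\varphi=(1+\delta)\varphi$ and $\tau=1/\delta$. In the notation of \eqref{zero},
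\[
\lim_{\delta\to0}\|\varphi_\tau-\wt\varphi_\tau\|_{L^2}=\big\|\varphi\,(1-e^{-4i\mu|\varphi|^2})\big\|_{L^2}=:3c_*>0 .
\]
Given small $\delta$, use \eqref{zero} to fix $h$ so small that the solutions $\psi,\wt\psi$ to \eqref{NLS} with data $h^{-1/2}\varphi$ and $h^{-1/2}\wt\varphi$ satisfy
\[
h^{1/2}\|\psi(T)-\wt\psi(T)\|_{L^2}\ge2c_*,\qquad T=h\tau .
\]

Let $\lambda=hN^{-2s}$ and $N'=N/\lambda$. Let $v,\wt v$ be the rescalings \eqref{scaling} of the solutions $u^{N'},\wt u^{N'}$ from Lemma \ref{LEM:transfer}. Then
\[
v(0)=2\Re\big(e^{-iNx}\lambda h^{-1/2}\varphi(\lambda x)\big),
\]
so (i) and (ii) hold for large $N$. The time $t_*=\lambda^{-3}t_{N'}=T/(3\lambda^2N)=O(N^{4s-1})$ tends to $0$. Under the scaling, $I_{-N}$ corresponds to an interval centered at $-N'$ whose length $\lambda^{-1}$ tends to infinity. Hence \eqref{transfer} gives
\[
N^sc_{-N}(v(t_*)-\wt v(t_*))\longrightarrow h^{1/2}\|\psi(T)-\wt\psi(T)\|_{L^2}\qquad\text{as }N\to\infty .
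\]
This proves (iii).
\end{proof}

Lemma \ref{LEM:pair} shows in particular that $\Phi$ is not uniformly continuous on bounded subsets of $M^{2,p}_s$, for any $p$, when $0<s<\frac14$. This was proved in \cite{OW2} for the focusing equation with $p\ge2$, and was expected there for the defocusing one.

\begin{proof}[Proof of Theorem \ref{THM:4}\textup{(ii)}]
Apply Lemma \ref{LEM:pair} with small $\delta_j\to0$ and a strictly increasing sequence $N_j$ such that $N_j^{-s}\le2^{-j}$. This gives solutions $v_j,\wt v_j$ and times $t_j\to0$ in $(0,1)$. Put $f_j=v_j(0,\cdot-R_j)$, where we choose $R_j$ inductively by Lemma \ref{LEM:sum} so that
\[
\sup_{0\le t\le1}\big\|\Phi(t,G+y(0,\cdot-R_j))-\Phi(t,G)-y(t,\cdot-R_j)\big\|_{L^2}\le2^{-j}N_j^{-s}.
\]
We require this for $y\in\{v_j,\wt v_j\}$ and for the finitely many data $G=\sum_{i<j}f_i$ and $G=\sum_{i<j}f_i+\delta_mf_m$, $m<j$.

Let $u_0=\sum_jf_j$ and $u_0^m=u_0+\delta_mf_m$. The $f_j$ have disjoint Fourier supports, so $u_0\in M^{2,\infty}_s$, and $u_0^m\to u_0$ in this space. The series also converges in $L^2$. Summing the inequalities above over $j\ge m$ and using Proposition \ref{PROP:HKV} with $\sigma=0$, we get
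\[
\big\|\Phi(t_m,u_0)-\Phi(t_m,u_0^m)-(v_m-\wt v_m)(t_m,\cdot-R_m)\big\|_{L^2}\le2^{2-m}N_m^{-s}.
\]
By Lemma \ref{LEM:pair}(iii), we conclude that $\|\Phi(t_m,u_0)-\Phi(t_m,u_0^m)\|_{M^{2,\infty}_s}\ge c_*-2^{2-m}$.
\end{proof}

\end{document}
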